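\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}

\title{Subvarieties and isogeny classes over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a subvariety $V$ of $\Ag$ and a finite set $S$ of primes. We show that if an abelian variety over a finite field is geometrically $S$-isogenous to a point of $V$, then this already happens over an extension of bounded degree. We deduce that in every characteristic and every dimension $g\geq4$ there are ordinary abelian varieties that are $S$-isogenous to no Jacobian. We also count the isogeny classes met by large subvarieties of a Drinfeld modular variety.
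\end{abstract}

\section{Introduction}

In \cite{OS}, Oswal and Shankar classify simple almost ordinary abelian varieties over finite fields and bound the sizes of some of their isogeny classes from below. Such counts feed a heuristic of Shankar and Tsimerman about subvarieties $V\subset\Ag$ over $k=\overline{\F}_p$. If $V$ is generically ordinary and has large monodromy, then \cite[Conjecture 2.1]{ST} predicts that $V$ meets every ordinary isogeny class exactly when $\dim V\geq\frac12\dim\Ag$. For the Torelli locus, this concerns the question of Katz and Oort whether some abelian variety is isogenous to no Jacobian. Such varieties exist over $\overline{\Q}$ \cite{CO,Tsi} and over global function fields \cite{ST2}.

Counting points does not show that a small $V$ misses an isogeny class, because an isogeny from $A/\F_q$ to a point of $V$ may only be defined over a very large extension. We remove this obstacle when the primes dividing the degree are restricted to a finite set $S$. Their exponents are arbitrary, and $S$ may contain $p$. An \emph{$S$-isogeny} is an isogeny whose degree has all its prime factors in $S$. It need not respect polarizations.

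Our main result is the following.

\begin{theorem}\label{descent}
Let $V\subset\Ag\otimes k$ be a closed subvariety and $S$ a finite set of primes. There is an integer $m=m(V,S)$ with the following property. Let $q$ be any power of $p$, and let $A/\F_q$ be any abelian variety of dimension $g$. If $p\in S$, assume that $A$ is ordinary or almost ordinary. If $A_k$ has an $S$-isogeny to a point of $V$, then it has an $S$-isogeny to a point of $V$ whose kernel is defined over $\F_{q^m}$.
\end{theorem}

There is no hypothesis on $V$, and $m$ depends on neither $A$ nor $q$. The point of $V$ is allowed to change, as it must when $V=\Ag$.

The proof starts from the fact that Galois conjugates of an isogenous point are Hecke translates of it. If the fields of definition grow, then suitable powers of Frobenius converge to a one-parameter unipotent group. This forces a subvariety of $V$ to be stable under a noncompact group of Hecke operators, which we use to move the point to one with a small field of definition.

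The comparison of Galois conjugates with translates goes back to Boxall's work on $S$-primary torsion points over finite fields \cite{Box}, and to Edixhoven and Yafaev \cite{EY} for Shimura varieties. The link between Hecke stability and monodromy is due to Chai \cite{Chai}. The closest earlier results that we know concern Zariski closures of subsets of Hecke orbits. They are Hida's density theorem for CM points modulo $p$ \cite{Hida}, the $S$-adic results of \cite{RYZ} in characteristic zero, and the theorem of Lam and Shankar \cite{LS} over function fields.

\subsection*{Application to abelian varieties not isogenous to Jacobians}

Theorem \ref{descent} gives the negative half of the conjecture of Shankar and Tsimerman for $S$-isogenies.

\begin{theorem}\label{miss}
Let $V\subset\Ag\otimes k$ be closed of dimension $d$, and let $S$ be a finite set of primes.
\begin{enumerate}
\item Suppose $d<\frac12\dim\Ag$. As $q\to\infty$ through powers of $p$, the proportion of ordinary isogeny classes over $\F_q$ having a member that is geometrically $S$-isogenous to a point of $V$ tends to $0$.
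\item Suppose only that $d<\dim\Ag$. There is a power $q_0$ of $p$ such that, for all large powers $q$ of $q_0$, there are $\gg q^{\dim\Ag}$ ordinary principally polarized abelian varieties over $\F_q$ that are not geometrically $S$-isogenous to any point of $V$.
\end{enumerate}
\end{theorem}

The closed Torelli locus has dimension $3g-3$. This is less than $\dim\Ag$ for $g\geq4$, and less than $\frac12\dim\Ag$ for $g\geq10$.

\begin{corollary}
For every prime $p$, every $g\geq4$ and every finite set $S$ of primes, there is an ordinary abelian variety of dimension $g$ over $\overline{\F}_p$ that is not $S$-isogenous to the Jacobian of any curve of compact type. If $g\geq10$, this holds for all members of almost all ordinary isogeny classes over $\F_q$, as $q\to\infty$.
\end{corollary}

For $4\leq g\leq9$, the conjectures of \cite{ST} predict that this becomes false when $S$ is the set of all primes.

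\subsection*{Subvarieties above the threshold}

For large $V$, the heuristic predicts that $V$ meets about as many isogeny classes as the whole moduli space. We prove this for Drinfeld modules. Let $\mathcal M\cong\mathbb A^{r-1}$ be the space of polynomials $P=z^r+g_{r-1}z^{r-1}+\dots+g_1z$. Each $P$ defines a Drinfeld $\F_q[T]$-module of characteristic $(T)$, by $T\mapsto P(\tau)$. Its height is the order of vanishing of $P$ at $0$. The Newton stratum $\mathcal M_h$ of height at least $h$ has dimension $r-h$. Heights $1$ and $2$ are the ordinary and almost ordinary cases.

\begin{theorem}\label{drinfeld}
Given $r$ and $\delta$, there is a constant $C$ with the following property. Let $p>r$, and let $V\subset\mathcal M$ be a geometrically irreducible closed subvariety over $\F_q$, of degree at most $\delta$ and dimension $d>r/2$. Let $h$ be its generic height and put $D=r-h$. If $p\nmid n$ and $q\geq Cn$, then $V(\F_{q^n})$ meets at least
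\[
\left(\frac{q}{Cn}\right)^{nD/2-C}
\]
geometric isogeny classes, while $\mathcal M_h(\F_{q^n})$ meets at most $q^{nD/2+C}$.
\end{theorem}

Both counts are $(q^n)^{D/2+o(1)}$ when $n$ and $\log q/\log n$ tend to infinity. For $h=1$, a subvariety of dimension less than $(r-1)/2$ has too few points for this to hold. The proof uses the analogy between Drinfeld modules and difference operators \cite{Dr,vMM}.

We do not prove the conjecture of Shankar and Tsimerman itself. Our argument needs $S$ to be finite, and we obtain no case of the positive half for abelian varieties.

\subsection*{Plan for the rest of the paper}
Section 2 studies the Hecke operators that stabilize a subvariety. Theorem \ref{descent} is proved in Section 3, and Theorem \ref{miss} in Section 4. Section 5, which is independent of the others, proves Theorem \ref{drinfeld}.

\section{Hecke translates}

\subsection{The tower}

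Fix $N\geq3$ prime to $p$ and to all primes in $S$. Let $X/\F_p$ be the moduli scheme of principally polarized abelian varieties $B$ of dimension $g$ with a basis of $B[N]$. If $p\in S$, fix $f\in\{g-1,g\}$ and replace $X$ by the reduced locus of $p$-rank $f$.

For every $\ell\in S$, including $\ell=p$, put $T_\ell B=\varprojlim B[\ell^i](k)$ and $V_\ell B=T_\ell B\otimes\Q$. For $\ell\neq p$, trivialize $\Z_\ell(1)$ over $k$, and put $\Lambda_\ell=\Z_\ell^{2g}$ and $G_\ell=\Sp_{2g}(\Q_\ell)$. Put $\Lambda_p=\Z_p^f$ and $G_p=\GL_f(\Q_p)$. We write $T_SB$, $\Lambda$ and $G$ for the products over $\ell\in S$, and $K\subset G$ for the stabilizer of $\Lambda$.

A \emph{frame} is an isomorphism $\eta:\Lambda\to T_SB$ that is symplectic away from $p$. Frames form a pro-\'etale $K$-torsor $\tilde X\to X_k$.

An \emph{$S$-quasi-isogeny} is an invertible element of $\Hom(B',B)\otimes\Z[1/S]$. For points of $X(k)$ we have the following fact.
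\begin{quote}
$(*)$ An $S$-quasi-isogeny that respects the polarizations and identifies $T_SB'$ with $T_SB$ is an isomorphism.
\end{quote}
Only the prime $p\in S$ needs an argument. The map is an isomorphism on the \'etale parts of the $p$-divisible groups, and by duality on the multiplicative parts. It then has degree one on the local-local parts. These have dimension at most one, so it is an isomorphism there too.

The group $G$ acts on $\tilde X(k)$ on the right. If $\tilde y=(B,\eta)$ and $u\in G$, there is an $S$-quasi-isogeny $\iota:B'\to B$ that respects polarizations and level structures and satisfies $\iota(T_SB')=\eta(u\Lambda)$. It is unique by $(*)$, and we set $\tilde yu=(B',\iota^{-1}\eta u)$. At $p$, one changes the \'etale part, changes the multiplicative part dually, and keeps the local-local part.

A $p$-divisible group of constant $p$-rank over a perfect scheme is the product of these three parts. So the construction works in families over perfect schemes, and $G$ acts on the perfection of $\tilde X$. In particular it acts on $\tilde X$ by homeomorphisms.

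\begin{lemma}\label{galois}
Let $A/\F_q$ have Frobenius $\pi$, and suppose that $A[N](k)\subset A(\F_q)$. Let $\tilde y=(B,\eta)$ lie over $y\in X(k)$, and let $\phi:A_k\to B$ be an $S$-quasi-isogeny. Put $\gamma=\eta^{-1}\phi\pi\phi^{-1}\eta$, and let $\sigma$ be the $q^j$-power automorphism of $k$.
\begin{enumerate}
\item If $u\in G$ and $u\Lambda=\gamma^j\Lambda$, then $\tilde yu$ lies over ${}^\sigma y$.
\item If $\gamma^j\Lambda=\Lambda$ and $\phi$ is an isogeny, then $\ker\phi$ is defined over $\F_{q^j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $N\geq3$, all endomorphisms of $A_k$ are defined over $\F_q$ \cite{Sil}. Hence so are the pullbacks under $\phi$ of the polarization and the level structure of $B$. It follows that $\iota=\phi\circ({}^\sigma\phi)^{-1}:{}^\sigma B\to B$ respects both. Since $\sigma$ acts on $T_SA$ as $\pi^j$, we have $\iota(T_S{}^\sigma B)=\eta(\gamma^j\Lambda)$. This proves (1). In case (2), $\iota$ is an isomorphism by $(*)$, so $\phi$ and ${}^\sigma\phi$ have the same kernel.
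\end{proof}

We call $\gamma$ the \emph{Frobenius matrix}. The translate $\tilde yu$ also receives an $S$-quasi-isogeny from $A_k$, and its Frobenius matrix is $u^{-1}\gamma u$.

\subsection{The stabilizer of a subvariety}\label{stab}

Let $W\subset X_k$ be closed and irreducible, with smooth locus $W^\circ$, and let $\hat W$ be its preimage in $\tilde X$. Choose a connected component $\tilde W^\circ$ of the preimage of $W^\circ$. It is irreducible, and we let $\tilde W$ be its closure. The irreducible components of $\hat W$ are the translates $\tilde W\kappa$ with $\kappa\in K$.

Let $M\subset G$ be the stabilizer of $\tilde W$. Then $\Gamma=M\cap K$ is the geometric monodromy group of $W^\circ$.

\begin{lemma}\label{dense}
Let $\tilde y_i\in\tilde W(k)$ have Zariski dense image in $W$. If $u\in G$ and $\tilde y_iu\in\hat W$ for all $i$, then $u\in MK$.
\end{lemma}

\begin{proof}
The map $\tilde W\to W$ is integral, so the $\tilde y_i$ are dense in $\tilde W$. Thus $\tilde Wu$ is an irreducible closed subset of $\hat W$ of dimension $\dim W$. It therefore equals $\tilde W\kappa$ for some $\kappa\in K$.
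\end{proof}

Choose a model of $W^\circ$ over a finite field. Its arithmetic monodromy representation on $\Lambda_\ell\otimes\Q$ is semisimple for every $\ell\in S$. For $\ell\neq p$ this is the theorem of Zarhin and Mori on abelian varieties over finitely generated fields \cite[Chapter XII]{MB}. For $\ell=p$ it is D'Addezio's theorem on abelian schemes with constant slopes over smooth varieties over finite fields \cite[Theorem 1.1.2]{DA}.

The Lie algebra of the image is therefore $\fa_\ell=\fz_\ell\oplus\fs_\ell$, where $\fs_\ell$ is semisimple and the centre $\fz_\ell$ is diagonalizable over $\overline\Q_\ell$. The arithmetic monodromy group is abelian modulo the geometric one. So $\fs_\ell$ is also the derived Lie algebra of the projection $\Gamma_\ell$ of $\Gamma$.

The group $K$ has an open subgroup that is a product of pro-$\ell$ groups for distinct primes $\ell$. Hence $\Gamma$ is open in $\prod_\ell\Gamma_\ell$.

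Each simple ideal of $\fs_\ell$ is the Lie algebra of a connected, almost $\Q_\ell$-simple group. We call its group of $\Q_\ell$-points $H\subset G_\ell$ a \emph{factor}. Distinct factors commute, and $M\cap H$ is open in $H$.

\begin{definition}
A factor $H$ is \emph{rigid} if $M\cap H$ is compact, and \emph{free} otherwise. We write $\fs_\ell=\fs'_\ell\oplus\fs''_\ell$, where $\fs'_\ell$ comes from the free factors and $\fs''_\ell$ from the rigid ones.
\end{definition}

\begin{proposition}\label{factors}
\begin{enumerate}
\item Let $H$ be a free factor. Then $M$ contains a normal subgroup of finite index in $H$. Further, there is an integer $e\geq1$ such that, for every $x$ in a compact subgroup of $H$, some $u\in M\cap H$ satisfies $u^{-1}x^eu\in K$.
\item Let $\nu\in\fs''_\ell$ be nilpotent. If $\exp(t\nu)\in MK$ for all $t\in\Q_\ell$, then $\nu=0$.
\end{enumerate}
\end{proposition}

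\begin{proof}
Let $H$ be free, and let $H^+$ be the subgroup generated by its unipotent elements. As $H$ is noncompact, $H^+$ is open, normal and of finite index \cite[6.14]{BT}. By a theorem of Tits, proper open subgroups of $H^+$ are compact \cite{Pra}. So $H^+\subset M$.

Every compact subgroup of $H$ lies in a maximal one, and these form finitely many conjugacy classes \cite[\S3]{Tits}. They therefore form finitely many classes under $H^+$. Each representative meets $K$ in a subgroup of finite index, which gives $e$.

For (2), note that $M$ commensurates $\Gamma$, because $K$ is compact and open. So conjugation by $M$ preserves $\fs_\ell$ and permutes the factors. It then permutes the compact groups $M\cap H$ with $H\subset G_\ell$ rigid. The logarithms of their elements span a lattice $L\subset\fs''_\ell$, which is stable under $\Ad(M)$.

We have $\exp(-t\nu)\in KM$, so $\Ad(\exp(-t\nu))L\subset\Ad(K)L$ is bounded independently of $t$. For $x\in L$, the polynomial $t\mapsto\Ad(\exp(-t\nu))x$ is thus constant. Hence $\nu$ is central in $\fs''_\ell$, and $\nu=0$.
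\end{proof}

\section{Descent}

We keep the notation of \S\ref{stab}. For $\xi\in\prod_\ell\fa_\ell$, write $\xi=\xi^0+\xi'+\xi''$ for its central, free and rigid parts.

Consider the matrices over $\Q_\ell$ whose eigenvalues are divisible by $\ell^2$. On this set the exponential series converges locally uniformly, by the Cayley--Hamilton theorem. In particular $\exp$ is continuous there.

\begin{lemma}\label{small}
There is an integer $c\geq2$, depending only on $W$ and $S$, with the following property. Suppose that the eigenvalues of $\xi_\ell$ are divisible by $\ell^c$ for every $\ell\in S$. Then the components of $\xi_\ell$ in $\fz_\ell$ and in the simple ideals have eigenvalues divisible by $\ell^2$. Moreover $\exp(\xi^0)\Lambda=\Lambda$ and $\exp(\xi')\in M$.
\end{lemma}

\begin{proof}
Over $\overline\Q_\ell$, each irreducible summand of $\Lambda_\ell\otimes\overline\Q_\ell$ is a tensor product of a character of $\fz_\ell$ and representations of the simple ideals. On each of the latter, the corresponding component of $\xi_\ell$ has trace zero. The differences of its eigenvalues are differences of eigenvalues of $\xi_\ell$. So all components have eigenvalues divisible by $\ell^c/(2g)!$.

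Since $\fz_\ell$ is diagonalizable, $\xi^0$ is as small as we like when $c$ is large. Let $H$ be a free factor, and let $b$ be the index of the normal subgroup in Proposition \ref{factors}(1). For large $c$, the exponential of the component in $H$ is a $b$-th power in $H$, so it lies in $M$.
\end{proof}

\begin{definition}
Let $A/\F_q$ be an abelian variety, $\tilde y=(B,\eta)\in\tilde W^\circ(k)$, and $\phi:A_k\to B$ an $S$-quasi-isogeny. The triple $(A,\phi,\tilde y)$ is \emph{admissible} if $W$ is defined over $\F_q$, and Frobenius acts trivially on $A[N]$ and on $T_\ell A/\ell^c$ for all $\ell\in S$.
\end{definition}

The field $\F_q$ may vary with the triple. Let $\gamma$ be the Frobenius matrix of an admissible triple, and put $\xi=\log\gamma$. Over a large finite field $\phi$ is rational, so a power of $\gamma$ is a Frobenius element of the point $y\in W^\circ$. Hence $\xi_\ell\in\fa_\ell$. Lemma \ref{small} applies to $\xi$, and $\gamma=\exp\xi$.

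\begin{lemma}\label{line}
For an admissible triple, $\tilde y\exp(t\xi'')\in\hat W$ for all $t\in\prod_{\ell\in S}\Z_\ell$.
\end{lemma}

\begin{proof}
As $K$ is open and stabilizes $\hat W$, it suffices to treat positive integers $t=j$. Put $\tilde y_1=\tilde y\exp(-j\xi')$. This lies in $\tilde W$ by Lemma \ref{small}. Its Frobenius matrix is again $\gamma$, since $\xi'$ commutes with $\xi$. We have
\[
\gamma^j\Lambda=\exp(j\xi')\exp(j\xi'')\Lambda .
\]
By Lemma \ref{galois}(1), the point $\tilde y_1\exp(j\xi')\exp(j\xi'')=\tilde y\exp(j\xi'')$ lies over a conjugate of $y_1$ over $\F_q$. This conjugate is in $W$.
\end{proof}

\begin{proposition}\label{bounded}
There is a dense open $W'\subset W^\circ$ such that $\xi''$ is bounded as $(A,\phi,\tilde y)$ ranges over all admissible triples with $y\in W'$.
\end{proposition}

\begin{proof}
Suppose not. The variety $W$ has countably many proper closed subsets. So there are admissible triples $(A_i,\phi_i,\tilde y_i)$ with $\xi''_i\to\infty$ such that each proper closed subset contains $y_i$ for only finitely many $i$.

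After passing to a subsequence, $\xi''_{i,\ell}\to\infty$ for one prime $\ell$. After passing to another, there are $a_i\to0$ in $\Z_\ell$ such that $a_i\xi''_{i,\ell}$ converges to a nonzero $\nu\in\fs''_\ell$. The eigenvalues of $\xi''_{i,\ell}$ are bounded, so $\nu$ is nilpotent.

Fix $t\in\Q_\ell$. For large $i$ we have $ta_i\in\Z_\ell$, and by continuity
\[
\exp(ta_i\xi''_{i,\ell})K=\exp(t\nu)K .
\]
Lemma \ref{line} gives $\tilde y_i\exp(t\nu)\in\hat W$ for all large $i$. By Lemma \ref{dense}, $\exp(t\nu)\in MK$. This holds for every $t$, contradicting Proposition \ref{factors}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
It suffices to prove the statement for closed subsets of $X_k$, treating the two values of $f$ separately if $p\in S$. We use Noetherian induction. So we may assume that the subset is an irreducible $W$, and that $A_k$ has an $S$-isogeny $\phi$ to a point $y$ of the open set $W'$.

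Choose $\tilde y\in\tilde W^\circ(k)$ over $y$. There is an $m_0$, independent of $A$ and $q$, such that the triple becomes admissible over $\F_{q^{m_0}}$. Let $\gamma=\exp\xi$ be its Frobenius matrix over that field.

Each component of $\exp\xi'$ lies in a compact group, by Lemma \ref{small}. Apply Proposition \ref{factors}(1) to these components, and let $u\in M$ be the product of the resulting elements. Then $\tilde yu$ lies over $W$, and its Frobenius matrix is a product of three commuting elements:
\[
u^{-1}\gamma u=\exp(\xi^0)\cdot\bigl(u^{-1}\exp(\xi')u\bigr)\cdot\exp(\xi'').
\]
There is an $m_1$, depending only on $W$ and $S$, such that the $m_1$-th power of each of them preserves $\Lambda$. This follows from Lemma \ref{small} for the first, from the choice of $u$ for the second, and from Proposition \ref{bounded} for the third.

Multiply the $S$-quasi-isogeny from $A_k$ to $\tilde yu$ by primes in $S$ until it is an isogeny. By Lemma \ref{galois}(2), its kernel is defined over $\F_{q^{m_0m_1}}$.
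\end{proof}

\section{Isogeny classes that miss a subvariety}

In proving Theorem \ref{miss} we may enlarge $S$ to contain $p$ and at least one other prime. We may also replace $V$ by the union of its conjugates, so that it is defined over $\F_p$. Let $m$ be as in Theorem \ref{descent}. After replacing $m$ by a multiple, all endomorphisms of any $g$-dimensional $A/\F_q$ are defined over $\F_{q^m}$.

Let $A/\F_q$ be ordinary. An $S$-quasi-isogeny from $A_k$ is described by lattices in $V_\ell A$ for $\ell\in S$, together with a lattice in $V_pA^\vee$ for the multiplicative part. It is defined over $\F_{q^j}$ exactly when these lattices are stable under $\pi^j$. The Frobenius modules $V_pA$ and $V_pA^\vee$ are isomorphic.

\begin{definition}
An ordinary $A/\F_q$ is \emph{$b$-regular} if, for each $\ell\in S$, the discriminant of the characteristic polynomial of $\pi^m$ on $V_\ell A$ is not divisible by $\ell^b$.
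\end{definition}

In that case $\Q_\ell[\pi^m]=\Q_\ell[\pi]$ in $\End(V_\ell A)$, and the maximal order $\mathcal O_\ell$ of this algebra satisfies
\begin{equation}\label{order}
\ell^b\mathcal O_\ell\subset\Z_\ell[\pi^m].
\end{equation}
Every endomorphism of $A_k$ commutes with $\pi^m$, hence with $\pi$, and so is defined over $\F_q$.

\begin{lemma}\label{count}
Fix $n_0$. Consider the ordinary $A/\F_q$ whose endomorphisms are all defined over $\F_q$, and which have a geometric isogeny of degree at most $n_0$ to a point of $V$. They form $O(q^d)$ isomorphism classes.
\end{lemma}

\begin{proof}
The pullback $\mu$ of the principal polarization is defined over $\F_q$ and has degree at most $n_0^2$. An ordinary abelian variety over $k$ receives only finitely many isogenies of bounded degree. So the pairs $(A,\mu)$ lie on a fixed subvariety of dimension at most $d$ in a finite union of coarse moduli spaces. This subvariety has $O(q^d)$ rational points. Each has boundedly many forms over $\F_q$, because the order of the automorphism group of a polarized abelian variety is bounded in terms of $g$.
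\end{proof}

\begin{proof}[Proof of Theorem \ref{miss}(1)]
Let $A$ be $b$-regular and geometrically $S$-isogenous to a point $B$ of $V$. By Theorem \ref{descent}, we may assume that the lattices of $B$ are stable under $\pi^m$. Their $\mathcal O_\ell$-spans are stable under $\pi$, so they define a variety $A'/\F_q$ isogenous to $A$. By \eqref{order}, there is an isogeny $A'_k\to B$ of bounded degree. By Lemma \ref{count}, only $O_b(q^d)$ isogeny classes arise in this way.

Ordinary isogeny classes correspond to Weil polynomials
\[
x^{2g}+a_1x^{2g-1}+\dots+a_gx^g+qa_{g-1}x^{g-1}+\dots+q^g,\qquad p\nmid a_g .
\]
The condition on the integers $a_i$ is that $(a_iq^{-i/2})_i$ lie in a fixed compact region of positive volume whose boundary has measure zero \cite{DH}. So there are $\asymp q^{g(g+1)/4}$ classes. As $q\to\infty$, they equidistribute among the permitted residue classes to any fixed modulus.

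For $\ell\neq p$, the discriminant in the definition of regularity is a polynomial in $q$ and the $a_i$. It is nonzero for each fixed $q$ in the compact set $\Z_\ell^\times$. For $\ell=p$, the characteristic polynomial on $V_pA$ is congruent modulo $q$ to $x^g+a_1x^{g-1}+\dots+a_g$. So the discriminant is congruent to a fixed nonzero polynomial in the $a_i$.

The zero set of a nonzero polynomial has $\ell$-adic measure zero. Hence the upper limit, as $q\to\infty$, of the proportion of classes that are not $b$-regular tends to $0$ as $b\to\infty$. Since $d<g(g+1)/4$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{miss}(2)]
Let $X^0$ be a geometric component of the ordinary locus $X$. Its monodromy group $\Gamma$ has open image in each $G_\ell$ \cite[IV.5.10, V.7.1]{FC}. As in \S\ref{stab}, it is then open in $G$.

Each Lie algebra of a $G_\ell$ contains an element with irreducible characteristic polynomial. For $\ell\neq p$, take multiplication by $x$ on $\Q_\ell[x]/(x^{2g}-\ell)$. The symplectic form is $\mathrm{Tr}(xa\bar a')$, where $\bar x=-x$. Exponentiating small multiples of such elements gives $\gamma\in\Gamma$ such that every $\gamma_\ell^m$ has irreducible characteristic polynomial.

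Choose $a$ so large that matrices congruent to $\gamma_\ell$ modulo $\ell^a$ have the same property, with the same valuation of the discriminant. Take a connected component of the cover of $X^0$ that trivializes all $T_\ell/\ell^a$. Choose $\F_{q_0}$ over which this Galois cover and its automorphisms are defined. For large powers $q$ of $q_0$, the Chebotarev theorem gives $\gg q^{\dim\Ag}$ points $A\in X^0(\F_q)$ whose Frobenius is conjugate to $\gamma$ modulo all $\ell^a$. They are $b$-regular for a fixed $b$, and $V_\ell A$ has dimension one over the field $\Q_\ell[\pi^m]$.

Suppose that such an $A$ is geometrically $S$-isogenous to a point $B$ of $V$. We may again assume that the lattices of $B$ are stable under $\pi^m$. The $\mathcal O_\ell$-lattices in $V_\ell A$ differ by powers of a uniformizer. By \eqref{order}, we can therefore scale each lattice of $B$ by a power of $\ell$ so that the isogeny has bounded degree.

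Scaling at $\ell\neq p$ does not change $B$. Scaling the two lattices at $p$ independently replaces $B$ by a Frobenius twist $B^{(p^i)}$ with $i\in\Z$, which is again a point of $V$. So Lemma \ref{count} leaves $O(q^d)$ possibilities for $A$.

Finally, $\End(A)$ is an order in a CM field of degree $2g$. Two principal polarizations differ by a unit of its real subring, and they are isomorphic if this unit is a square in that ring. So $A$ has at most $2^g$ principal polarizations up to isomorphism. We have thus excluded only $O(q^d)=o(q^{\dim\Ag})$ of our points.
\end{proof}

\section{Drinfeld modules}

We use the notation of Theorem \ref{drinfeld}, and put $Q=q^n$.

\subsection{The spectral polynomial}

Let $\mathbf P=(P_j)_{j\in\Z/n}$ be a point of $\mathcal M^n$, with $P_j=\sum_ig_i(j)z^i$. The operator
\[
(L\psi)(j)=\sum_ig_i(j)\psi(j+i)
\]
acts on the $n$-dimensional space of sequences satisfying $\psi(j+n)=Y\psi(j)$. Put $\chi_{\mathbf P}(Y,T)=\det(T-L)$. Its coefficients have degree at most one in each $P_j$.

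For $P\in\mathcal M(\F_Q)$, let $P_j$ be obtained by raising the coefficients to the power $q^j$, and write $\chi_P$ for the result. By cyclic symmetry, $\chi_P\in\F_q[Y,T]$.

Up to a constant, $\chi_P$ is the characteristic polynomial of Frobenius. Indeed, let $Y$ and $T$ act on $k\{\tau\}$ by right multiplication by $\tau^n$ and $P(\tau)$. This module is free over both $k[Y]$ and $k[T]$. The two resulting characteristic polynomials generate its Fitting ideal, and they are $\chi_P$ and the Frobenius polynomial. Two Drinfeld modules of the same characteristic over a finite field are isogenous over that field exactly when their Frobenius polynomials agree \cite[Theorem 3.5]{Gek}.

\begin{lemma}\label{classes}
The points of $\mathcal M_h(\F_Q)$ give at most $q^{nD/2+r}$ polynomials $\chi_P$. A geometric isogeny class accounts for at most $r^r$ of them.
\end{lemma}

\begin{proof}
Expanding the determinant shows that $Y^aT^{n-i}$ occurs only if $hi\leq na\leq ri$ and $0\leq i\leq n$. Apart from $T^n$, the number of such monomials is at most
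\[
\sum_{a=1}^r\Bigl(n\min(1,a/h)-\frac{na}r+1\Bigr)=\frac{nD}2+r .
\]
Give $Y$ weight $n$ and $T$ weight $r$. The top part of $\chi_P$ is $\prod_{z^n=Y}(T-z^r)$. So at a fixed place above $T=\infty$, every root $Y$ satisfies $Y^r/T^n\equiv1$. Geometrically isogenous modules have roots that agree up to roots of unity. By the congruence, these are $r$-th roots of unity.
\end{proof}

\subsection{The rank of the spectral map}

\begin{lemma}\label{product}
Let $R/E$ be a separable extension of degree $D$ of an infinite field. Let $U_1,U_2\subset R$ be $E$-subspaces of dimension $d>D/2$. Then $vU_1+uU_2=R$ for general $(u,v)\in U_1\times U_2$.
\end{lemma}

\begin{proof}
Regard these vector spaces as varieties over $E$. Let $\rho$ be the generic rank of $(u',v')\mapsto u'v+uv'$, and suppose that $\rho<D$. Consider the open set where $u$ and $v$ are invertible and the rank is $\rho$. Let $Z$ be the vector bundle on it with fibre $(vU_1+uU_2)^\perp$, taken with respect to the trace form. Then $\dim Z=2d+D-\rho$. Map $Z$ to $U_1^\perp\times U_2^\perp$ by $(u,v,x)\mapsto(xv,xu)$.

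Choose an $E$-point $(u,v,x)$ with $x\neq0$. As $R$ is a field, $x$ is invertible. If $(u',v',x')$ lies in the same fibre, then $u'v=uv'$, and $x'$ is determined by $u'$. So this fibre has dimension at most $2d-\rho$. Hence
\[
2d+D-\rho\leq2(D-d)+2d-\rho,
\]
which contradicts $d>D/2$.
\end{proof}

Let $\Omega$ be an algebraic closure of $k(V)$, and let $P\in V(\Omega)$ be the generic point. Its tangent space $U$ is a $d$-dimensional subspace of the span of $z^h,\dots,z^{r-1}$. Put
\[
E_\zeta(z)=z^{-h}\bigl(P(z)-P(\zeta z)\bigr).
\]

\begin{lemma}\label{sym}
The Galois group of $P(z)-T$ over $\Omega(T)$ is the full symmetric group.
\end{lemma}

\begin{proof}
Send a point of $\mathcal M$ to the multiset of its $r-1$ critical values. This map is weighted homogeneous. Since $p>r$, only $z^r$ has all critical values zero, so the map is finite. Hence $P$ has at least $d>r/2$ distinct critical values.

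The total ramification over them is $r-1$, so some inertia group is generated by a transposition. A composite of polynomials of degrees $a,b\geq2$ has at most $a+b-2\leq ab/2$ critical values. So $P$ is indecomposable, and the group is primitive by L\"uroth's theorem. A primitive group containing a transposition is symmetric.
\end{proof}

\begin{lemma}\label{modes}
All but $O_r(1)$ elements $\zeta\in\mu_n$ have the following properties.
\begin{enumerate}
\item The polynomial $E_\zeta$ has $D$ distinct nonzero roots $z_1,\dots,z_D$.
\item The map $U\times U\to\Omega^D$, $(u,v)\mapsto(u(z_i)v(\zeta z_i))_i$, has surjective differential at some point.
\item For each $i$, the only $\omega\in\mu_n$ with $P(\omega z_i)=P(z_i)$ are $1$ and $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\zeta$ be an indeterminate. By Lemma \ref{sym}, $(P(z)-P(w))/(z-w)$ is irreducible. So $R=\Omega(\zeta)[z]/(E_\zeta)$ is a field, and it is separable of degree $D<p$. The maps $u\mapsto u(z)$ and $v\mapsto v(\zeta z)$ embed $U\otimes\Omega(\zeta)$ in $R$. Lemma \ref{product} gives $u,v\in U$ at which the differential in (2) is surjective. Thus (1) and (2) hold wherever certain nonzero polynomials in $\zeta$, of degree $O_r(1)$, do not vanish.

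For (3), put $w=rP-zP'$, which is nonzero. As $d\geq2$, there is a derivation $\partial$ of $k(V)/k$ such that $u=\partial P$ is not proportional to $w$. Then $1,w,u$ are linearly independent polynomials of degree less than $r$. So the determinant
\[
\Delta=\det\bigl(1,w(x_i),u(x_i)\bigr)_{1\leq i\leq3}
\]
is nonzero for some triple of roots $x_i$ of $P(z)-T$. By Lemma \ref{sym}, it is nonzero for every triple of distinct roots. The product of $\Delta$ over all ordered triples is a nonzero polynomial $F(T)$ of degree $O_r(1)$.

Suppose that (1) holds and (3) fails at a root $z$. Then $P$ takes one value $t$ at three distinct points $x_i\in\mu_nz$. The derivation $\partial$ extends to the separable element $z$, and
\[
\partial t=u(x_i)+\bigl(rt-w(x_i)\bigr)\frac{\partial z}{z}\qquad(i=1,2,3).
\]
So $F(t)=0$. Each such $t$ accounts for at most $r^2$ values of $\zeta$.
\end{proof}

\begin{proposition}\label{rank}
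The differential of $\mathbf P\mapsto\chi_{\mathbf P}$ on $V^n$ has generic rank $e\geq nD/2-O_r(1)$.
\end{proposition}

\begin{proof}
We expand $\chi$ at the smooth point $(P,\dots,P)$ of $V^n_\Omega$. As $p\nmid n$, a formal arc through this point can be written
\[
P_j=P+\epsilon\sum_{\omega\in\mu_n}\omega^ju_\omega+O(\epsilon^2),
\]
with arbitrary $u_\omega\in U$. For $Y=z^n\neq0$, use the basis $\psi_\alpha(j)=(\alpha z)^j$, where $\alpha\in\mu_n$. Then
\[
L\psi_\alpha=P(\alpha z)\psi_\alpha+\epsilon\sum_\omega u_\omega(\alpha z)\psi_{\alpha\omega}+O(\epsilon^2).
\]
Let $\zeta\neq\pm1$ be as in Lemma \ref{modes}, and let $z$ be a root of $E_\zeta$. At $\epsilon=0$, the diagonal matrix $P(z)-L$ has exactly two zero diagonal entries, at $\alpha=1$ and $\alpha=\zeta$. So for some $\beta\neq0$,
\[
\chi_{\mathbf P}\bigl(z^n,P(z)\bigr)=\beta\epsilon^2\bigl(u_1(z)u_1(\zeta z)-u_\zeta(z)u_{\zeta^{-1}}(\zeta z)\bigr)+O(\epsilon^3).
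\]
The left side is a fixed linear combination of the coefficients of $\chi_{\mathbf P}$.

Choose $n/2-O_r(1)$ such $\zeta$, no two of them inverse to each other, and take all $D$ roots for each. The Jacobian of the resulting quadratic forms with respect to the variables $(u_\zeta,u_{\zeta^{-1}})$ is block diagonal. Each block has generic rank $D$, by Lemma \ref{modes}(2). A nonzero maximal minor is the leading term of the corresponding minor for the functions themselves.
\end{proof}

\subsection{Counting points}

We pass from rank to point counts by B\'ezout's theorem, as in \cite{DGW}. The next lemma is of the kind used in Stepanov's method \cite{Bom}.

\begin{lemma}\label{stepanov}
Suppose that $V$ has a smooth $\F_q$-point. Let $J$ be a polynomial on $\mathcal M^n_k$ that is nonzero on $V^n$ and has degree at most $s$ in each $P_j$, where $s\delta<q$. Then $J$ vanishes at the sequence of conjugates of at most $2s\delta Q^d/q$ points of $V(\F_Q)$.
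\end{lemma}

\begin{proof}
Choose $\F_q$-rational local coordinates at the smooth point, and a graded monomial order. The functions on $V$ given by polynomials of degree at most $s$ have an $\F_q$-rational basis $f_i$ with distinct lowest monomials. By B\'ezout's theorem, these monomials have degree at most $s\delta<q$.

By uniqueness of expansions in base $q$, the products $\prod_{j=0}^{n-1}f_{i_j}^{q^j}$ have distinct lowest monomials, and so are linearly independent. Substituting the conjugates of $P$ into $J$ therefore gives a nonzero function on $V$, of degree at most $2sq^{n-1}$. Its zero locus has at most $2s\delta q^{n-1}Q^{d-1}$ points over $\F_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drinfeld}]
The upper bound follows from Lemma \ref{classes}.

For the lower bound, Proposition \ref{rank} gives $e$ coefficients of $\chi$ with generically independent differentials on $V^n$. The linear forms $\sum_jb^{q^j}g_i(j)$, with $b\in\F_Q$, span all linear forms on $\mathcal M^n$. Adding $nd-e$ of them, we obtain a generically \'etale map $\Psi:V^n\to\mathbb A^{nd}$. It takes values in $\F_q^{nd}$ on sequences of conjugates.

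At a general point, $V$ is cut out transversally by polynomials of degree at most $\delta$. Let $J$ be the Jacobian determinant of these equations in every factor, together with the components of $\Psi$. It is nonzero on $V^n$, and has degree at most $r(\delta+n)$ in each $P_j$. By Lemma \ref{stepanov} and the Lang--Weil estimate, if $q\geq Cn$ with $C$ large, then at least $Q^d/2$ points of $V(\F_Q)$ have $J\neq0$.

These points are isolated in their fibres under $\Psi$. By B\'ezout's theorem, each fibre contains at most $\delta^nn^e$ of them. So at most $\delta^nn^eq^{nd-e}$ of them share one polynomial $\chi_P$. By Lemma \ref{classes}, they meet at least
\[
\frac{(q/n)^e}{2r^r\delta^n}
\]
geometric isogeny classes. Since $e\geq nD/2-O_r(1)$, the theorem follows after enlarging $C$.
\end{proof}

\end{document}
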